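\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\el}{{\rm el}}
\newcommand{\inel}{{\rm inel}}
\newcommand{\tot}{{\rm tot}}
\newcommand{\scl}{{\rm sc}}
\newcommand{\ax}{{\rm ax}}

\title{Model-independent lower bounds on inelastic scattering\\ of massive weakly interacting neutral particles off nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inelastic cross section of a massive neutral particle on a nucleus, summed over final states, has been estimated from the elastic form factor by a term proportional to $A(1-F^2)$. This term neglects correlations between nucleons, and we show that in general it is neither an upper nor a lower limit. We replace it with lower bounds that also need only elastic data but hold for every nuclear wave function. For the scalar interaction, the nonspherical elastic form factors force an inelastic strength of order $A^2$. For nuclear spin $J\ge3/2$ it is at least $3(2J+1)/[J(2J-1)]$ times the elastic quadrupole strength, and a bound that includes all multipoles is shown to be optimal at large $A$. For the axial vector interaction with the standard couplings, the elastic and inelastic strengths of an odd nucleus add up to at least the strength of one free nucleon, at every momentum transfer. A sum rule gives a bound for arbitrary axial couplings. For the isoscalar scalar interaction the excitation threshold is also included, which gives a guaranteed inelastic cross section at finite velocity. For $^{181}$Ta it is positive from about $0.04c$ upward. No positive bound is obtained at the velocities of the galactic halo.
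\end{abstract}

\section{Introduction: from an estimate of the inelastic term to bounds on it}

In \cite{Bednyakov}, Bednyakov extended the treatment of neutrino--nucleus scattering developed in \cite{BN} to a nonrelativistic massive neutral particle $\chi$. The cross section was split into an elastic and an inelastic part, and the latter was summed over all final nuclear states by completeness. With the two-nucleon covariances set to zero and the overlaps of the spin functions fixed by a simple prescription, the result was
\begin{equation}\label{eq:B}
\frac{d\sigma_\inel}{dT_A}=\sigma_0\sum_{f=p,n}A_f\,(\alpha_f^2+3\delta_f^2)\,\big[1-F_f^2(q)\big],
\qquad \sigma_0=\frac{G_F^2m_A}{4\pi v^2}.
\end{equation}
Here $T_A$ is the recoil energy, $q$ the momentum transfer and $v$ the velocity. The numbers $\alpha_f$ and $\delta_f$ are the scalar (or vector) and axial couplings of the $A_f$ nucleons of type $f$, and $F_f$ is their elastic form factor.

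The attraction of (\ref{eq:B}) is that it contains elastic information only. It was interpreted as an upper limit independent of the nuclear model, and was used to argue that the inelastic channel dominates at large recoil and for spin-dependent couplings \cite{Bednyakov,Bednyakov2}. However, an upper limit cannot establish dominance, and the two assumptions behind (\ref{eq:B}) are not controlled. Other work on inelastic dark-matter scattering computes individual transitions in a chosen nuclear model \cite{EngelVogel,Baudis,Dutta,Ge}. As far as we know, no lower limit valid for all nuclear wave functions has been given.

The first aim of this paper is to find what the elastic form factors imply about the completeness sum when neither assumption is made. We write $d\sigma/dT_A=\sigma_0(S_\scl+S_\ax)$, with scalar and axial strengths defined in Section~\ref{sec:kin}. For a nucleus of spin $J\ge3/2$ with elastic multipole amplitudes $e_L(q)$, we prove
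\begin{equation}\label{eq:intro1}
S_\scl^\inel\ \ge\ \Phi_J(e_2,e_4,\dots)\ \ge\ \frac{3(2J+1)}{J(2J-1)}\,e_2^2 ,
\end{equation}
where $\Phi_J$ is defined in (\ref{eq:main}) and cannot be improved at large $A$. For odd $A$ and $|\delta_p|=|\delta_n|=\delta$, or for coupling $\delta$ to the odd species alone, we prove
\begin{equation}\label{eq:intro2}
S_\ax^\inel\ \ge\ 3\delta^2-S_\ax^\el\qquad\text{for every }q .
\end{equation}
The constant 3 is optimal. Arbitrary axial couplings are covered by (\ref{eq:axgen}).

The second aim is to account for the fact that a slow particle cannot reach all final states. For the isoscalar scalar interaction this leads to (\ref{eq:finitev}), a lower bound on the measured cross section that again contains only elastic data.

\section{Kinematics and exact form of the $\chi A$ cross section}\label{sec:kin}

We use the nonrelativistic one-body interaction of \cite{Bednyakov} in first order,
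\begin{equation}
V_{\chi A}=\frac{G_F}{\sqrt2}\sum_{k=1}^A\big(\alpha_k-\delta_k\,\bm\sigma_\chi\cdot\bm\sigma_k\big)\,\delta^3(\bm r_\chi-\bm r_k).
\end{equation}
The real couplings $\alpha_k,\delta_k$ take one value for protons and one for neutrons. From here on, $\bm r_k$ is measured from the nuclear centre of mass. The nuclear operators are
\begin{equation}
\rho(\bm q)=\sum_k\alpha_k\,e^{i\bm q\cdot\bm r_k},\qquad
\bm O(\bm q)=\sum_k\delta_k\,\bm\sigma_k\,e^{i\bm q\cdot\bm r_k}.
\end{equation}

The internal Hamiltonian $H$ is invariant under rotations and reflections. Its lowest level is a multiplet $|m\rangle$, $m=-J,\dots,J$, of energy $E_0$ and definite parity. Let $P$ be the projector on this multiplet, $d=2J+1$, and $\langle\mathsf Y\rangle=\Tr(P\mathsf Y)/d$ for any operator $\mathsf Y$.

For excitation energy $\omega$, energy conservation reads $\omega=\bm q\cdot\bm v-q^2/2\mu$, where $\mu$ is the $\chi A$ reduced mass. At recoil energy $T_A=q^2/2m_A$ a state can therefore be reached if and only if
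\begin{equation}
\omega\le W\equiv qv-\frac{q^2}{2\mu}.
\end{equation}
In the golden rule, the angular integral of the energy delta function gives $2\pi/(qv)$, and $q\,dq=m_A\,dT_A$. The scalar--axial interference is linear in $\bm\sigma_\chi$ and vanishes for unpolarized $\chi$. Hence, for $W\ge0$,
\begin{equation}
\frac{d\sigma}{dT_A}=\sigma_0\Big[S_\scl^\el+S_\ax^\el+S_\scl^\inel(W)+S_\ax^\inel(W)\Big],
\end{equation}
where
\begin{equation}
\begin{aligned}
S_\scl^\el&=\langle\rho^\dagger P\rho\rangle, &\qquad S_\scl^\inel(W)&=\langle\rho^\dagger P_W\rho\rangle,\\
S_\ax^\el&=\langle O_i^\dagger PO_i\rangle, & S_\ax^\inel(W)&=\langle O_i^\dagger P_WO_i\rangle .
\end{aligned}
\end{equation}
Here $P_W$ projects on the states with $0<\omega\le W$, and repeated Cartesian indices are summed. These strengths do not depend on the direction of $\bm q$, so we may average over it.

The completeness sum corresponds to $P_W\to1-P$. We denote it by $S^\inel$ without an argument, and put $S^\tot=S^\el+S^\inel$. This is the quantity estimated by (\ref{eq:B}). Finite $W$ is restored in Section~\ref{sec:weak}.

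\section{Multipole amplitudes of $\chi$ particle--nucleus scattering}

With real spherical harmonics, the scalar operator has the expansion
\begin{equation}
\rho(\bm q)=\sqrt{4\pi}\sum_{LM}i^LY_{LM}(\hat{\bm q})\,C_{LM},\qquad
C_{LM}=\sqrt{4\pi}\sum_k\alpha_k\,j_L(qr_k)\,Y_{LM}(\hat{\bm r}_k).
\end{equation}
The $C_{LM}$ are real functions of the configuration $X=(\bm r_1,\dots,\bm r_A)$, so they commute with each other. After averaging over $\hat{\bm q}$, each scalar strength is a sum over $L$. In particular, $S_\scl^\tot=\sum_LS_L^\tot$ with $S_L^\tot=\sum_M\langle C_{LM}^2\rangle$.

Let $t_{LM}$, $L\le2J$, be the Hermitian tensor matrices of spin $J$, normalized by
\begin{equation}\label{eq:tnorm}
\Tr\,t_{LM}t_{L'M'}=\frac{d}{2L+1}\,\delta_{LL'}\delta_{MM'},\qquad
\langle m|t_{L0}|m\rangle=\langle Jm\,L0|Jm\rangle .
\end{equation}
The Wigner--Eckart theorem defines the real elastic amplitudes $e_L(q)$:
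\begin{equation}
PC_{LM}P=e_L\,t_{LM},\qquad S_\scl^\el=\sum_Le_L^2 .
\end{equation}
They vanish for odd $L$ and for $L>2J$. The monopole is the usual coherent amplitude, $e_0=\sum_f\alpha_fA_fF_f$. At small $q$,
\begin{equation}\label{eq:kappa}
e_2^2\simeq\frac{q^4Q^2}{180\,\kappa_J},\qquad
\kappa_J\equiv\langle JJ\,20|JJ\rangle^2=\frac{J(2J-1)}{(J+1)(2J+3)},
\end{equation}
where $Q=\langle JJ|\sum_k\alpha_k(3z_k^2-r_k^2)|JJ\rangle$ is the spectroscopic quadrupole moment.

The amplitudes can be written as classical averages. Let $\Psi_m(X,s)$ be the ground-state wave functions, where $s$ stands for all nucleon spin projections. At each point $(X,s)$, regard the $d$ numbers $\Psi_m^*$ as a vector of spin $J$, and let $\psi(X,s)$ be this vector scaled to unit length. Define the probability measure $d\mathcal P=d^{-1}\sum_m|\Psi_m|^2\,dX$, in which a sum over $s$ is implied. Since $e_L=d^{-1}\sum_M\Tr(t_{LM}PC_{LM}P)$, we have
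\begin{equation}\label{eq:rep}
e_L=\int d\mathcal P\sum_MC_{LM}(X)\,\langle\psi|t_{LM}|\psi\rangle,\qquad
S_L^\tot=\int d\mathcal P\sum_MC_{LM}^2(X).
\end{equation}
No factorization of the wave function has been used.

For the axial operator we need the elastic amplitude explicitly only at $q=0$. Let $\langle S_f\rangle$ denote the $z$ component of the total proton or neutron spin in the state $|JJ\rangle$. For $J>0$, the projection theorem gives
\begin{equation}\label{eq:axel}
P\bm O(0)P=\frac{2\bar s}{J}\,\bm J,\qquad S_\ax^\el(0)=\frac{4(J+1)}{J}\,\bar s^2,\qquad \bar s=\sum_f\delta_f\langle S_f\rangle .
\end{equation}

\section{Lower bounds on the inelastic $\chi A$ cross section}

\subsection{Scalar $\chi A$ interaction}\label{sec:scalar}

For $J\ge1$ the elastic matrices $e_Lt_{LM}$ do not commute, although the operators $C_{LM}$ do. The difference must be made up by transitions out of the ground multiplet. To quantify this, define for a unit vector $\psi$ of spin $J$
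\begin{equation}
a_L(\psi)=\sum_M\langle\psi|t_{LM}|\psi\rangle^2 .
\end{equation}
Let $\mathcal K_J$ be the convex hull of the points $(a_2(\psi),a_4(\psi),\dots)$, with $L$ even and $2\le L\le2J$. This compact set depends only on $J$. The Cauchy--Schwarz inequality applied to (\ref{eq:rep}) gives
\begin{equation}
e_L^2\le\bar a_L\,S_L^\tot,\qquad \bar a_L=\int d\mathcal P\,a_L(\psi).
\end{equation}
The same measure appears for every $L$, so $(\bar a_2,\bar a_4,\dots)\in\mathcal K_J$. We subtract the elastic part, sum over $L$, and drop the nonnegative contributions of the other multipoles. For every nuclear wave function this yields
\begin{equation}\label{eq:main}
\boxed{\ S_\scl^\inel\ \ge\ \Phi_J(e_2,e_4,\dots)\equiv\min_{a\in\mathcal K_J}\ \sum_{L=2,4,\dots}e_L^2\Big(\frac1{a_L}-1\Big).\ }
\end{equation}
Terms with $e_L=0$ are omitted, and $\Phi_J=0$ for $J\le1/2$.

\paragraph{The quadrupole channel.}
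For $L=2$ there is an exact identity, which also tells us which final states are populated. Let $B_{J'}$ be the part of $S_2^\tot$ that goes to states of spin $J'$. The ground level is counted in $B_J$, so $B_J\ge e_2^2$. On the product of the spin-2 and spin-$J$ spaces, consider the matrix
\[
G_{Mm,M'm'}=\langle m|C_{2M}C_{2M'}|m'\rangle .
\]
Let $\bm\Lambda$ be the spin-2 generators and $x=\bm\Lambda\cdot\bm J$. The map $|M\rangle\otimes|m\rangle\mapsto C_{2M}|m\rangle$ commutes with rotations. Therefore, for any polynomial $p$,
\begin{equation}\label{eq:moments}
\frac1d\Tr\big[G\,p(x)\big]=\sum_{J'}B_{J'}\,p(x_{J'}),
\end{equation}
where the eigenvalues of $x$ for $J'=J+2,\,J+1,\,J,\,J-1,\,J-2$ are, in this order,
\[
x_{J'}=2J,\quad J-2,\quad -3,\quad -J-3,\quad -2J-2 .
\]

Let $\tau$ denote transposition in the index $M$ alone. Commutativity of the $C_{2M}$ means $G^\tau=G$, so $\Tr(G\mathsf Y)=\Tr(G\mathsf Y^\tau)$ for any matrix $\mathsf Y$. In the real basis $\Lambda_i^\tau=-\Lambda_i$, which gives $x^\tau=-x$ and $(x\mathsf Y)^\tau=-J_i\mathsf Y^\tau\Lambda_i$.

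With $\bm y=\bm J\times\bm\Lambda$, the angular momentum algebra gives
\[
[x,\Lambda_i]=-iy_i,\qquad [x,J_i]=iy_i,\qquad \bm J\cdot\bm y=ix,\qquad \bm y^2=6J(J+1)-J_i\,x\,\Lambda_i .
\]
It follows that
\[
J_i\,x\,\Lambda_i=x^2+x,\qquad
J_i\,x^2\Lambda_i=(x^2+x)x+x^2-\bm y^2=x^3+3x^2+x-6J(J+1),
\]
and hence
\[
(x^2)^\tau=x^2+x,\qquad (x^3)^\tau=-x^3-4x^2-2x+6J(J+1).
\]
Inserting $x$ and $x^3$ into (\ref{eq:moments}), we obtain two sum rules:
\begin{equation}\label{eq:two}
\sum_{J'}B_{J'}\,x_{J'}=0,\qquad \sum_{J'}B_{J'}\,(x_{J'}^3+2x_{J'}^2)=3J(J+1)\,S_2^\tot .
\end{equation}

Now take $p(x)=(x-2J)(x-J+2)(x+3J)$. It equals $x^3+2x^2+6J^2(J-2)$ plus a term linear in $x$. By (\ref{eq:two}), the sum in (\ref{eq:moments}) is then $3J(2J-1)(J-1)S_2^\tot$. On the other hand, $p$ vanishes for $J'=J+1$ and $J'=J+2$. Evaluating it at the other three points gives, for $J\ge3/2$ and every $q$,
\begin{equation}\label{eq:identity}
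S_2^\tot=\frac{B_J}{\kappa_J}+c_1B_{J-1}+c_2B_{J-2},
\end{equation}
\[
c_1=\frac{(J+1)(2J+1)(2J-3)}{J(2J-1)(J-1)},\qquad c_2=\frac{2(2J+1)(J-2)}{(2J-1)(J-1)} .
\]
The last term is absent for $J=3/2$, and all terms that are present are nonnegative. Thus
\begin{equation}\label{eq:quad}
\boxed{\ S_2^\inel\ \ge\ \gamma_J\,e_2^2,\qquad \gamma_J=\frac1{\kappa_J}-1=\frac{3(2J+1)}{J(2J-1)} .\ }
\end{equation}
For $J=3/2,\,5/2,\,7/2,\,9/2$ the constant is $4,\ 9/5,\ 8/7,\ 5/6$.

For $J\ge5/2$ both $c_1$ and $c_2$ are at least 1. Indeed, the numerators of $c_1-1$ and $c_2-1$ are $2J^3+3J^2-8J-3$ and $(2J-5)(J+1)$. Then (\ref{eq:identity}) gives the stronger statement
\begin{equation}\label{eq:levels}
B_{J+1}+B_{J+2}\ \ge\ \gamma_J\,e_2^2\qquad(J\ge5/2).
\end{equation}

\paragraph{Closed forms of $\Phi_J$.}
The derivation of (\ref{eq:quad}) used only covariance and commutativity. It therefore applies to a rigid rotor with orientation $g\in SU(2)$ and
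\[
\Psi_m(g)=\sqrt d\,\langle m|D(g)|\psi\rangle^*,\qquad C_{2M}(g)=\langle\psi|D^\dagger(g)\,t_{2M}D(g)|\psi\rangle ,
\]
where $D$ is the spin-$J$ rotation matrix. By (\ref{eq:rep}), this rotor has $S_2^\tot=e_2=a_2(\psi)$. Hence $a_2(\psi)\le\kappa_J$ for $J\ge3/2$, with equality for $\psi=|JJ\rangle$. This proves the second inequality in (\ref{eq:intro1}), and shows that it is an equality when $e_4=e_6=\dots=0$.

A further constraint follows from time reversal $\Theta$, under which $t_{LM}\to(-1)^Lt_{LM}$. Expanding $|\psi\rangle\langle\psi|$ in the basis (\ref{eq:tnorm}), one finds
\[
\sum_L(2L+1)a_L=d,\qquad \sum_L(-1)^L(2L+1)a_L=d\,|\langle\psi|\Theta\psi\rangle|^2 ,
\]
with $a_0=1$. The overlap vanishes for half-integer $J$. Adding the two relations, we have the following cases.
\begin{itemize}
\item For $J=1$, $a_2\le2/5$, with equality for $\psi=|1\,0\rangle$.
\item For $J=3/2$, $a_2=1/5$ for every $\psi$.
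\item For $J=5/2$, $\mathcal K_J$ is the segment $5a_2+9a_4=2$, $0\le a_2\le5/14$. The end $a_2=0$ is reached by $\psi=(|\tfrac52\rangle+\sqrt5\,|{-\tfrac32}\rangle)/\sqrt6$.
\end{itemize}
The minimization in (\ref{eq:main}) then gives $\Phi_1=\tfrac32e_2^2$, $\Phi_{3/2}=4e_2^2$, and
\begin{equation}
\Phi_{5/2}=
\begin{cases}
\tfrac95e_2^2+41e_4^2, & |e_2|\ge5\sqrt5\,|e_4|,\\[2pt]
\tfrac12\big(\sqrt5\,|e_2|+3|e_4|\big)^2-e_2^2-e_4^2, & |e_2|\le5\sqrt5\,|e_4| .
\end{cases}
\end{equation}

\subsection{Optimality of the scalar bound}\label{sec:sharp}

We now construct antisymmetric $A$-nucleon states that attain (\ref{eq:main}) at large $A$. Put $\alpha_p=\alpha_n=1$. Fix $q>0$, the spin $J$, a spherical probability density $n(r)$ of compact support, and numbers $\epsilon_L$ for even $L$ with $2\le L\le2J$. We want $e_L\simeq A\epsilon_L$, and we take $A\equiv2J\pmod2$.

\paragraph{Shapes.}
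Write a minimizer for $\Phi_J(\epsilon)$ as a finite mixture, $a_L=\sum_\nu p_\nu a_L(\psi_\nu)$. Define
\[
b^\nu_{LM}=\frac{\epsilon_L}{a_L}\langle\psi_\nu|t_{LM}|\psi_\nu\rangle,\qquad
n_\nu(\bm r)=n(r)\Big[1+\sqrt{4\pi}\sum_{L\ge2,\,M}\frac{b^\nu_{LM}\,j_L(qr)\,Y_{LM}(\hat{\bm r})}{\int n\,j_L^2(qr)\,d^3r}\Big],
\]
with $b^\nu_{LM}=0$ if $\epsilon_L=0$. A common rescaling of the $\epsilon_L$ does not change the minimizer. So $n_\nu\ge0$ once their overall size is below a fixed, $A$-independent value, which we assume. Each $n_\nu$ is even in $\bm r$ and has spherical part $n$. Its nonspherical multipoles $\sqrt{4\pi}\int n_\nu j_LY_{LM}\,d^3r$ equal $b^\nu_{LM}$, and vanish for all other $L\ge1$. We denote its monopole by $b_{00}=\int n\,j_0(qr)\,d^3r$.

\paragraph{Positions.}
Cover the support of $n_\nu$ with cubes of side $A^{-1/5}$. Cut each cube into as many cells of weight $1/A$ as possible, and form the remaining $O(A^{3/5})$ cells from the remainders. The squared diameters of the $A$ cells add up to $O(A^{3/5})$.

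Draw one point from each cell, independently and according to $n_\nu$. The variances of $\sum_ke^{i\bm q\cdot\bm r_k}$ and of $\sum_k\bm r_k$ are then $O(A^{3/5})$. Moving the centre of mass to the origin changes the first sum by at most $q|\sum_k\bm r_k|$. Consequently there is a configuration $X_\nu$, centred at the origin, for which
\begin{equation}\label{eq:disc}
\sum_{LM}\big[C_{LM}(X_\nu)-A\,b^\nu_{LM}\big]^2=O(A^{3/5}).
\end{equation}
After an arbitrarily small displacement, the $X_\nu$ are nonplanar and all their interparticle distances are distinct. Then no nontrivial combination of an orthogonal transformation and a permutation maps one of them to itself or to another.

\paragraph{Wave functions.}
We use angular momentum projection in the manner of \cite{PY}. Each configuration near the orbit of $X_\nu$ has a unique representation $\pm\pi R(g)X'$. Here $\pi$ permutes like nucleons, $R(g)$ is a rotation, and $X'$ lies in a small slice through $X_\nu$ transverse to the orbit. On this neighbourhood set
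\begin{equation}\label{eq:wf}
\Psi_m=h_\nu(X')\,\operatorname{sgn}(\pi)\,\langle m|D(g)|\psi_\nu\rangle^*\;\pi\,U(g)\,\zeta ,
\end{equation}
and set $\Psi_m=0$ outside these neighbourhoods. The vector $\zeta$ is any fixed state of the $A$ spins, and $U(g)$ rotates all the spins. The function $h_\nu$ is a smooth bump, normalized so that the neighbourhood has probability $p_\nu$.

Under $g\to-g$ the right-hand side of (\ref{eq:wf}) is multiplied by $(-1)^{2J+A}=1$, so it is well defined. The $\Psi_m$ are antisymmetric in protons and in neutrons, have even parity, and transform as a multiplet of spin $J$. The vector $\psi$ in (\ref{eq:rep}) is $D(g)\psi_\nu$, so the integrands there do not depend on $g$. For narrow bumps, (\ref{eq:rep}) and (\ref{eq:disc}) give
\[
e_L=A\sum_\nu p_\nu\frac{\epsilon_L}{a_L}\,a_L(\psi_\nu)+o(A)=A\epsilon_L+o(A),\qquad
\sum_{L\ge1}S_L^\tot=A^2\sum_L\frac{\epsilon_L^2}{a_L}+o(A^2).
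\]
The inelastic monopole strength is the variance of $C_{00}$, which is $O(A^{3/5})$. Therefore
\begin{equation}\label{eq:sharp}
S_\scl^\inel=A^2\,\Phi_J(\epsilon)+o(A^2),\qquad\text{and}\qquad
S_\scl^\inel=O(A^{3/5})\ \text{ if all }\epsilon_L=0 .
\end{equation}

Thus (\ref{eq:main}) is the best bound of order $A^2$ that follows from the $e_L$ at the given $q$, even if the whole spherical density is known as well. This is a statement about the class of all wave functions, for the range of $\epsilon_L$ specified above.

It also settles the status of the scalar part of (\ref{eq:B}), which is of order $A$. For $J\ge1$ and fixed $\epsilon_2\ne0$, the bound (\ref{eq:main}) exceeds it at large $A$. The second case of (\ref{eq:sharp}) lies below it. So it is neither an upper nor a lower limit.

\subsection{Axial vector $\chi A$ interaction}\label{sec:axial}

\paragraph{Standard couplings.}
Suppose that an odd number of nucleons have $|\delta_k|=\delta$ and the others have $\delta_k=0$. This covers $\delta_p=\pm\delta_n$ for odd $A$, which includes the Standard Model and the axial cases plotted in \cite{Bednyakov}. It also covers coupling to protons alone for odd $Z$, and to neutrons alone for odd $N$.

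At fixed positions, write $\delta_ke^{i\bm q\cdot\bm r_k}=\delta\,e^{i\phi_k}$ for the coupled nucleons, and let $\bm S$ be their total spin. Introduce the twist $\mathcal U=\exp(\frac i2\sum_k\phi_k\sigma_k^z)$, an operator of the type used by Lieb, Schultz and Mattis \cite{LSM}. For $O_\pm=O_x\pm iO_y$ one has
\[
O_+=2\delta\;\mathcal U\,S_+\,\mathcal U^\dagger,\qquad O_-=2\delta\;\mathcal U^\dagger S_-\,\mathcal U .
\]
Each Cartesian component $O_i$ commutes with its own adjoint. Therefore
\begin{align}
O_x^\dagger O_x+O_y^\dagger O_y&=\tfrac14\{O_+^\dagger,O_+\}+\tfrac14\{O_-^\dagger,O_-\}\nonumber\\
&=2\delta^2\Big[\mathcal U\,(\bm S^2-S_z^2)\,\mathcal U^\dagger+\mathcal U^\dagger(\bm S^2-S_z^2)\,\mathcal U\Big].\label{eq:twist}
\end{align}
For an odd number of spins $S$ is half-integer, so $\bm S^2-S_z^2\ge S\ge1/2$. The operator (\ref{eq:twist}) is thus at least $2\delta^2$ for all positions and spins, and in particular on antisymmetric states.

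The $z$ axis was arbitrary. Adding the inequalities for the three coordinate planes gives $O_i^\dagger O_i\ge3\delta^2$, that is,
\begin{equation}\label{eq:ax}
\boxed{\ S_\ax^\inel(q)\ \ge\ 3\delta^2-S_\ax^\el(q)\qquad\text{for every }q.\ }
\end{equation}
Taking $z$ along $\bm q$ shows in addition that the total transverse strength is at least $2\delta^2$. Both constants are those of a free nucleon.

The constant 3 cannot be raised for any half-integer $J$. In (\ref{eq:wf}), take odd $A\ge5$ and let $\zeta$ consist of one coupled unpaired spin and singlet pairs of like nucleons. Choose a configuration in which the partners of each pair nearly coincide. On a singlet, $\bm\sigma_1e^{i\phi_1}+\bm\sigma_2e^{i\phi_2}$ acts as $(e^{i\phi_1}-e^{i\phi_2})\bm\sigma_1$, which tends to zero. Hence $S_\ax^\tot\to3\delta^2$.

\paragraph{Arbitrary couplings.}
For general $\delta_p,\delta_n$ and $J>0$ we use the commutator of the spin currents, as in Adler's sum rule \cite{Adler}. Define
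\[
\Delta[\mathsf Y]=-i\varepsilon_{ijl}\,\langle J_l\,O_i^\dagger\,\mathsf Y\,O_j\rangle ,
\]
averaged over $\hat{\bm q}$. In $\Delta[1]$, the terms with two different nucleons cancel, because $\bm\sigma_k\times\bm\sigma_{k'}$ is antisymmetric in $k,k'$ and the averaged phase is symmetric. For a single nucleon $\varepsilon_{ijl}\sigma^i\sigma^j=2i\sigma^l$. The projection theorem then gives, for every $q$,
\begin{equation}
\Delta[1]=4(J+1)\,w,\qquad w=\sum_f\delta_f^2\langle S_f\rangle .
\end{equation}
Since $\Delta[P]$ contains only elastic matrix elements, so does
\begin{equation}
\Delta(q)\equiv\Delta[1-P]=4(J+1)\,w-\Delta[P].
\end{equation}

Let $G'_{im,jm'}$ be the average over $\hat{\bm q}$ of $\langle m|O_i^\dagger(1-P)O_j|m'\rangle$. This matrix is positive semidefinite, and
\[
\frac1d\Tr G'=S_\ax^\inel,\qquad \frac1d\Tr\big[G'\,(-\bm I\cdot\bm J)\big]=\Delta(q),
\]
where $(I_l)_{ij}=-i\varepsilon_{lij}$ are the spin-1 generators. The eigenvalues of $-\bm I\cdot\bm J$ are $-J$, $1$ and $J+1$, the last being absent for $J=1/2$. Consequently
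\begin{equation}\label{eq:axgen}
\boxed{\ S_\ax^\inel(q)\ \ge\ \max\Big\{\frac{\Delta(q)}{\lambda_J},\,-\frac{\Delta(q)}{J}\Big\},\ }
\qquad \lambda_{1/2}=1,\quad \lambda_J=J+1\ \ (J\ge1).
\end{equation}
By (\ref{eq:axel}), $\Delta(0)=4(J+1)(w-\bar s^2/J)$. At large $q$ the elastic amplitudes vanish and $\Delta\to4(J+1)w$.

Both branches of (\ref{eq:axgen}) are attained at $q=0$ by one nucleon of orbital momentum $l$ outside a core with zero proton and neutron spins. For $J=l+1/2$ both sides equal $\delta^2(2J-1)/J$. For $J=l-1/2$ both equal $\delta^2(2J+3)/(J+1)$.

The elastic amplitude $\bar s$ is linear in the couplings and can be cancelled by a choice of $\delta_p/\delta_n$. The quantity $w$ is quadratic in them. If $\langle S_p\rangle$ and $\langle S_n\rangle$ have the same sign, $w$ cannot vanish for nonzero couplings. The inelastic strength then stays positive at the blind spot $\bar s=0$ of elastic searches.

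\subsection{Weak $\chi A$ interaction and finite velocity}\label{sec:weak}

The scalar and axial strengths add. For the general weak interaction, the completeness sum is therefore at least $\Phi_J$ plus the larger of the applicable bounds (\ref{eq:ax}) and (\ref{eq:axgen}). This statement replaces (\ref{eq:B}).

To bound the measured cross section, the states above $W$ must be removed. In any channel their strength is at most $\mathcal E/W$, where $\mathcal E$ is the energy-weighted sum of that channel. For the scalar quadrupole,
\[
\mathcal E_2=\sum_M\langle C_{2M}(H-E_0)C_{2M}\rangle=\frac12\sum_M\big\langle[C_{2M},[H,C_{2M}]]\big\rangle .
\]

Take $\alpha_p=\alpha_n=\alpha$. Assume that the nuclear forces depend on positions, spins and isospins in any way, and at most linearly on momenta. This allows central, tensor, charge-exchange, spin-orbit and local many-body forces. They drop out of the double commutator, as in the usual isoscalar sum rule \cite{BM}.

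The kinetic energy contributes $(2m_N)^{-1}\sum_{kM}\langle|\nabla_kC_{2M}|^2\rangle$, where $m_N$ is the nucleon mass. Because the coordinates refer to the centre of mass, $\nabla_kC_{2M}$ is the single-nucleon gradient minus its mean over all nucleons. Omitting this subtraction can only increase the sum of squares. Moreover,
\[
4\pi\sum_M\big|\nabla\big(j_2(qr)Y_{2M}\big)\big|^2=5q^2\Big[j_2'^2+\frac{6j_2^2}{(qr)^2}\Big]=q^2\,(2j_1^2+3j_3^2).
\]
Hence
\begin{equation}
\mathcal E_2\le\bar{\mathcal E}_2\equiv\frac{\alpha^2q^2}{2m_N}\,A\int n(r)\,\big[2j_1^2(qr)+3j_3^2(qr)\big]\,d^3r ,
\end{equation}
where $An(r)$ is the spherical part of the nucleon density, that is, the Fourier transform of $e_0/\alpha$. Combining this with (\ref{eq:quad}), we obtain for $J\ge3/2$, $W>0$ and any axial couplings
\begin{equation}\label{eq:finitev}
\boxed{\ \frac{d\sigma_\inel}{dT_A}\ \ge\ \frac{G_F^2m_A}{4\pi v^2}\left[\frac{3(2J+1)}{J(2J-1)}\,e_2^2(q)-\frac{\bar{\mathcal E}_2(q)}{qv-q^2/2\mu}\right].\ }
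\end{equation}
The bound is positive when $W$ exceeds $E_*=\bar{\mathcal E}_2/(\gamma_Je_2^2)$. For $J\ge5/2$, (\ref{eq:levels}) shows that it is already satisfied by the final states of spin $J+1$ and $J+2$ that have the parity of the ground state.

In the axial and isovector channels the same subtraction is valid. There, however, $\mathcal E$ depends on the nuclear forces and is not fixed by elastic data.

\section{Numerical estimates and discussion}

All numbers in this section follow by substituting published or stated inputs into the closed formulas above.

Table~\ref{tab:ax} gives the axial bound (\ref{eq:ax}) at $q=0$ for common targets, with coupling to the odd species only. The sole nuclear input is the elastic spin expectation value, taken from \cite{Klos}. Formula (\ref{eq:B}) gives zero at this point, so it is not an upper limit for any of these nuclei. Except for $^{19}$F, the summed inelastic strength exceeds the elastic one already at $q=0$. For any odd nucleus it must do so at every $q$ for which $S_\ax^\el<3\delta^2/2$. For the completeness sum, this proves the dominance of the inelastic axial channel that was argued in \cite{Bednyakov}.

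\begin{table}[h]
\centering
\begin{tabular}{c|ccccc}
Nucleus & $J$ & $\langle S_{\rm odd}\rangle$ & $S_\ax^\el/\delta^2$ & $S_\ax^\inel/\delta^2\ge$ & $S_\ax^\inel/S_\ax^\el\ge$\\ \hline
$^{19}$F & 1/2 & 0.478 & 2.74 & 0.25 & 0.09\\
$^{23}$Na & 3/2 & 0.224 & 0.33 & 2.66 & 7.9\\
$^{27}$Al & 5/2 & 0.326 & 0.60 & 2.40 & 4.0\\
$^{29}$Si & 1/2 & 0.156 & 0.29 & 2.70 & 9.2\\
$^{73}$Ge & 9/2 & 0.439 & 0.94 & 2.05 & 2.1\\
$^{127}$I & 5/2 & 0.342 & 0.66 & 2.34 & 3.5\\
$^{129}$Xe & 1/2 & 0.329 & 1.30 & 1.70 & 1.3\\
$^{131}$Xe & 3/2 & $-0.272$ & 0.49 & 2.50 & 5.0
\end{tabular}
\caption{Lower bounds on the summed inelastic axial strength at $q=0$. The bounds are rounded down.}\label{tab:ax}
\end{table}

The scalar bound can be compared with electromagnetic data, because (\ref{eq:levels}) holds equally for the charge quadrupole operator. In that case it reads
\begin{equation}
\sum_{J'=J+1,\,J+2}B(E2;J\to J')\ \ge\ \frac{\gamma_J}{\kappa_J}\,\frac{5}{16\pi}\,e^2Q_{\rm ch}^2 ,
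\end{equation}
where the sum runs over all states with these spins. For $^{181}$Ta, $J=7/2$ and $Q_{\rm ch}=3.17(2)$~b \cite{Stone}, so the right-hand side is $2.45(3)\ e^2{\rm b}^2$. The lowest $9/2^+$ and $11/2^+$ levels have $B(E2)=2.1(2)$ and $0.53(4)\ e^2{\rm b}^2$ \cite{Wu}, with sum $2.6(2)\ e^2{\rm b}^2$. The bound thus agrees, within errors, with the measured strength of these two levels.

To illustrate (\ref{eq:finitev}) for the same nucleus, put $\alpha=1$ and adopt a simple form for the elastic input. We take a uniform sphere of radius $R=6.83$~fm and a quadrupole density concentrated at its surface, with $Q=(A/Z)Q_{\rm ch}=786$~fm$^2$. Then, with all Bessel functions evaluated at $qR$,
\[
e_0=\frac{3Aj_1}{qR},\qquad e_2^2=\frac{5Q^2j_2^2}{4\kappa_JR^4},\qquad
\bar{\mathcal E}_2=\frac{3Aq^2}{4m_N}\big[2(j_1^2-j_0j_2)+3(j_3^2-j_2j_4)\big].
\]
The results are in Table~\ref{tab:Ta}. The bound becomes positive at $v\simeq0.04$. At $v=0.1$ and $qR=3$ it retains about 60\% of its value for $W\to\infty$. At the first diffraction zero, $qR=4.49$, the guaranteed inelastic strength is comparable with the elastic one.

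\begin{table}[h]
\centering
\begin{tabular}{ccc|ccc|cc}
$qR$ & $q$, MeV & $T_A$, keV & $e_0^2+e_2^2$ & $\gamma_Je_2^2$ & $E_*$, MeV & $v=0.1$ & $v=0.2$\\ \hline
2 & 58 & 10 & $1.4\times10^4$ & 34 & 2.8 & 17 & 25\\
3 & 87 & 22 & $4.0\times10^3$ & 77 & 3.2 & 48 & 63\\
4 & 116 & 40 & $3.1\times10^2$ & 66 & 5.4 & 35 & 50\\
4.49 & 130 & 50 & 36 & 41 & 9.9 & 9 & 25
\end{tabular}
\caption{Scalar scattering off $^{181}$Ta for $m_\chi\gg m_A$. The last two columns give the bracket in (\ref{eq:finitev}), which is the guaranteed value of $S_\scl^\inel(W)$.}\label{tab:Ta}
\end{table}

These velocities overlap the range of accelerated dark matter for which (\ref{eq:B}) was recommended in \cite{Bednyakov}. For halo particles, on the other hand, $W\le\mu v^2/2$ is below about 0.6~MeV and at most a few levels are open. There (\ref{eq:finitev}) gives no information, and no completeness sum, including (\ref{eq:B}), describes the measured rate.

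Halo rates require calculations of individual levels. Engel and Vogel studied the scalar excitation of low-lying collective states \cite{EngelVogel}. Shell-model results are given in \cite{Baudis,Dutta}, and Ge, Titov and Wang recently treated all accessible xenon levels in a configuration-interaction density functional approach \cite{Ge}. Such calculations give more detail than our bounds, but depend on the nuclear model. Sum rules have also been applied to dark matter--electron scattering, where they give upper limits on the rate \cite{Lasenby,Barker}.

Several ingredients of our argument are known in other settings. Completeness sums with pair correlations go back to work on electron scattering \cite{McVoy}. Summed $E2$ strengths underlie the shape invariants of Kumar and Cline \cite{Kumar,Cline}. The commutativity of the quadrupole components, of which (\ref{eq:two}) is a form, has been used to derive approximate relations among $E2$ matrix elements of low-lying states \cite{Jolos,Werner}. The number $\kappa_J$ is the familiar elastic fraction of an axial rotor with $K=J$ \cite{BM}. The mechanism behind (\ref{eq:main}) is analogous to the one by which Berry curvature bounds the quantum metric and the structure factor in solids \cite{Roy,Onishi}. To our knowledge, the bounds (\ref{eq:main}), (\ref{eq:quad}), (\ref{eq:ax}), (\ref{eq:axgen}) and (\ref{eq:finitev}) for arbitrary nuclear states, and the optimality statement (\ref{eq:sharp}), are new.

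\section{Conclusion}

The results, which hold in first order for one-body currents, are as follows.

(i) Elastic form factors do not determine the summed inelastic $\chi A$ cross section, and the term $A(1-F^2)$ limits it neither from above nor from below. They do give lower bounds, with no assumption on nucleon correlations or spin wave functions.

(ii) For the scalar interaction the bound is $\Phi_J$ of (\ref{eq:main}). It is quadratic in the nonspherical elastic amplitudes, so this part of the inelastic scattering is coherent. It is optimal at large $A$ for sufficiently small deformations. For $J\le1/2$ the form factors imply no lower bound even of order $A$.

(iii) For the axial vector interaction with the standard couplings, the total strength of an odd nucleus is at least that of a free nucleon at every $q$. Whatever is missing from the elastic channel must appear in the inelastic one. For arbitrary couplings, (\ref{eq:axgen}) gives a bound that can remain positive where the elastic amplitude cancels.

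(iv) For the isoscalar scalar interaction, (\ref{eq:finitev}) includes the excitation threshold and bounds the measured cross section. For a strongly deformed odd target it guarantees an excitation signal at velocities above a few percent of $c$. A corresponding result for halo velocities, or for the axial channel at finite velocity, is not obtained here.

\begin{thebibliography}{99}
\bibitem{Bednyakov} V.~A.~Bednyakov, \emph{Coherence in scattering of massive weakly interacting neutral particles off nuclei}, arXiv:2302.11201.
\bibitem{BN} V.~A.~Bednyakov and D.~V.~Naumov, Phys.\ Rev.\ D {\bf 98} (2018) 053004, arXiv:1806.08768.
\bibitem{Bednyakov2} V.~A.~Bednyakov, \emph{On underestimation of the inelastic interactions in the direct dark matter search}, arXiv:2305.02050.
\bibitem{EngelVogel} J.~Engel and P.~Vogel, Phys.\ Rev.\ D {\bf 61} (2000) 063503, hep-ph/9910409.
\bibitem{Baudis} L.~Baudis et al., Phys.\ Rev.\ D {\bf 88} (2013) 115014, arXiv:1309.0825.
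\bibitem{Dutta} B.~Dutta, W.-C.~Huang, J.~L.~Newstead and V.~Pandey, Phys.\ Rev.\ D {\bf 106} (2022) 113006.
\bibitem{Ge} S.-F.~Ge, O.~Titov and Y.~Wang, \emph{Dark matter inelastic scattering with nuclei for direct detection}, arXiv:2609.16529.
\bibitem{PY} R.~E.~Peierls and J.~Yoccoz, Proc.\ Phys.\ Soc.\ A {\bf 70} (1957) 381.
\bibitem{LSM} E.~Lieb, T.~Schultz and D.~Mattis, Ann.\ Phys.\ {\bf 16} (1961) 407.
\bibitem{Adler} S.~L.~Adler, Phys.\ Rev.\ {\bf 143} (1966) 1144.
\bibitem{BM} A.~Bohr and B.~R.~Mottelson, \emph{Nuclear Structure}, Vol.~II, Benjamin (1975).
\bibitem{Klos} P.~Klos, J.~Men\'endez, D.~Gazit and A.~Schwenk, Phys.\ Rev.\ D {\bf 88} (2013) 083516, arXiv:1304.7684, Table III.
\bibitem{Stone} N.~J.~Stone, \emph{Table of nuclear electric quadrupole moments}, IAEA report INDC(NDS)-0833.
\bibitem{Wu} S.-C.~Wu, Nucl.\ Data Sheets {\bf 106} (2005) 367.
\bibitem{Lasenby} R.~Lasenby and A.~Prabhu, Phys.\ Rev.\ D {\bf 105} (2022) 095009.
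\bibitem{Barker} B.~A.~Barker et al., \emph{First-principles upper bounds on dark matter-electron scattering rates from condensed matter sum rules}, arXiv:2608.05282.
\bibitem{McVoy} K.~W.~McVoy and L.~Van Hove, Phys.\ Rev.\ {\bf 125} (1962) 1034.
\bibitem{Kumar} K.~Kumar, Phys.\ Rev.\ Lett.\ {\bf 28} (1972) 249.
\bibitem{Cline} D.~Cline, Ann.\ Rev.\ Nucl.\ Part.\ Sci.\ {\bf 36} (1986) 683.
\bibitem{Jolos} R.~V.~Jolos, P.~von Brentano, N.~Pietralla and I.~Schneider, Nucl.\ Phys.\ A {\bf 618} (1997) 126.
\bibitem{Werner} V.~Werner, P.~von Brentano and R.~V.~Jolos, Phys.\ Lett.\ B {\bf 521} (2001) 146.
\bibitem{Roy} R.~Roy, Phys.\ Rev.\ B {\bf 90} (2014) 165139.
\bibitem{Onishi} Y.~Onishi and L.~Fu, \emph{Topological bound on structure factor}, arXiv:2406.18654.
\end{thebibliography}

\end{document}
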